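# Existence and Liveness for Differential Equations via Domain Unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article gives a short proof of Tan and Platzer's axiomatization of existence and liveness for ordinary differential equations (ODEs) in differential dynamic logic (dL). The original proof handles evolution domains with three topological axioms, each justified by its own case analysis. All three are derived here from one axiom with no topological side condition: if each of two formulas stays true as long as the other does, then both stay true as long as their disjunction does. The liveness rules then share one argument, which shows that a solution cannot stay forever in a region where a bounded term keeps growing. Every refinement axiom, existence result and liveness rule of the original is recovered at full strength, including its syntactic derivability.

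## 1 Introduction

A controller for a cyber-physical system must reach its targets as well as avoid hazards. In a hybrid systems model, the continuous part of this requirement is an ODE *liveness* property: the solution has to enter a goal region while it is still inside a domain constraint. A proof must exclude that *i)* progress stalls, *ii)* the solution ceases to exist too early, and *iii)* the solution leaves the domain before, or just as, it arrives.

Tan and Platzer [TP21], extending [TP19], handle all three obstacles within dL. Their main result is spread over a series of lemmas and corollaries. It says that certain refinement axioms are sound, and that these axioms derive a library of existence and liveness rules, including corrected versions of rules from the literature. This article proves that result in the following form. Every axiom and rule is stated where it is proved.

**Theorem 1.** *The domain union axiom DU and the bounded ghost axiom BDG are sound. Together with the base calculus of dL, they derive all refinement axioms, all existence results and all 21 liveness rules of [TP21], under the side conditions given there. The derivations can also be carried out in the calculus of [TP21].*

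Two observations shorten the proof.

- **Refining a domain is a propositional matter.** The original soundness proofs examine the time at which the goal is first approached. They distinguish six cases over three axioms, and two of those cases split further. Axiom DU is symmetric in its two formulas, so it is irrelevant which of them holds at the critical time. One use of DU gives the axiom SAR. Two uses and the connectedness of an interval give COR, which in turn gives CR. In particular, COR and CR are redundant in the original calculus.
- **Progress can be proved without mentioning the goal or the domain.** The original sets up a clock and a lower bound on a variant in seven separate derivations. Here that argument is made once. Its polynomial bound also gives the completeness result for global existence.

**Table 1.** Where the results of [TP21] (arXiv numbering) are proved.

| Topic | In [TP21] | Here |
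|---|---|---|
| Goal and domain refinement | Lemmas 3, 4, 26; Cor. 27 | Cor. 4 |
| Ghost axioms | Lemmas 2, 3 | Lemma 5, Cor. 6 |
| Global existence | Lemma 5; Cors. 6–10; Prop. 11 | Cors. 7, 9 |
| Liveness without domains | Cors. 12–17, 24, 25 | Cor. 11 |
| Liveness with domains | Cors. 18–23 | Cor. 12 |

The two soundness proofs are in Appendix A. All derivations are given in full after their statements, and no result of [TP19, TP21] is assumed. The implementation and the counterexamples in [TP21] are not revisited.

## 2 Background: Differential Dynamic Logic

This section fixes notation and lists the facts taken from earlier work.

### 2.1 Syntax

Terms are polynomials with rational coefficients. Formulas named $A,B,P,Q,R,S$ and so on are first-order formulas of real arithmetic. The symbol $\succcurlyeq$ stands for either $\ge$ or $>$. For a fixed polynomial ODE $x'=f(x)$, abbreviate
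$$[Q]P\equiv[x'=f(x)\,\&\,Q]P,\qquad \langle Q\rangle P\equiv\langle x'=f(x)\,\&\,Q\rangle P,$$
and write $\Box P$ and $\Diamond P$ when $Q\equiv\mathit{true}$.

Variables without a differential equation are *parameters*. A term or formula is *constant* if all its free variables are parameters. The terms $\varepsilon,c,e,p_0$ are always constant. The Lie derivative of $p$ is $\dot p=\sum_i f_i\,\partial p/\partial x_i$, and $p^{(k)}$ is its $k$-fold iterate.

### 2.2 Semantics

From each state, the ODE has a unique right-maximal solution on some interval $[0,T)$ with $0<T\le\infty$, and this solution is real analytic [Wal98]. Formula $[Q]P$ is true if $P$ holds at every time $\tau<T$ such that $Q$ holds throughout $[0,\tau]$. Formula $\langle Q\rangle P$ is true if $P$ holds at some such time.

A formula is *open*, *closed*, *bounded* or *compact* if, for every value of the parameters, it defines such a set of points $x\in\mathbb R^n$.

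### 2.3 Proof Calculus

Real arithmetic has quantifier elimination and is decidable [BCR98], so its valid formulas may be used in derivations. The rest of the base calculus consists of classical sequent rules and the following principles, on which [TP21] also builds.

**Lemma 2 (Base calculus [Pla17, PT20]).** *The following are sound and provable in dL.*

| Name | Statement |
|---|---|
| $\langle\cdot\rangle$ | $\langle Q\rangle P\leftrightarrow\neg[Q]\neg P$ |
| K | $[Q](A\to B)\to([Q]A\to[Q]B)$ |
| V | $C\to[Q]C$ for constant $C$ |
| dW | from $Q\vdash P$ infer $\Gamma\vdash[Q]P$ |
| DMP | $[R]Q\to([Q]P\to[R]P)$ |
| DX | $Q\land[Q]P\to P$, and $\neg Q\to[Q]P$ |
| DG | $[Q]P\leftrightarrow[x'=f(x),z'=az+b\,\&\,Q]P$ for $z$ not in $x,f,a,b,P,Q$ |
| Sol | $[t'=1]P(t)\leftrightarrow\forall s{\ge}0\,P(t+s)$ |
| dI | $p\ge0\land[Q]\,\dot p\ge0\to[Q]\,p\ge0$ |
| Barr | $p\succcurlyeq0\land[Q](p=0\to\dot p>0)\to[Q]\,p\succcurlyeq0$ |
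| sAI | $G\land\forall x\,(G\land Q\land Q^{(*)}\to G^{(*)})\to[Q]G$ for closed $G$ |
| Inv | every valid formula of the form $A\to[Q]A$ |

Here $Q^{(*)}$ is the progress formula of [PT20, Def. 6.4]. It is an arithmetic formula saying that the solution satisfies $Q$ on some interval $(0,\delta)$. Axiom sAI is needed only for the two rules whose premises mention progress formulas. Principle Inv is used once, for a formula whose validity is proved directly.

By K, V, dW and DMP, one may shrink a domain, drop a conjunct of a domain that is known to hold under the remaining conjuncts, and combine postconditions with the domain and with constant assumptions by arithmetic. Such steps, and the duality $\langle\cdot\rangle$, are mostly left implicit. A rule premise $A\vdash B$ without the context $\Gamma$ is used as the constant formula $\forall x\,(A\to B)$.

By DG, a fresh clock $t'=1$ with any initial value can be added to or removed from a modality whose formulas do not mention $t$. This is the rule dGt of [TP21]. Whenever $t$ occurs, the abbreviated modalities include the clock and $\forall x$ also binds $t$.

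## 3 ODE Liveness via Domain Unions

Suppose that $B$ stays true as long as $A$ does, and $A$ stays true as long as $B$ does. This circular argument does not show that either stays true forever, as $A\equiv B$ demonstrates. It does show that they can only fail together.

**Lemma 3 (Domain union).** *The following axiom is sound.*
$$\text{DU}\qquad [A]B\land[B]A\to[A\lor B](A\land B)$$

*Proof.* See Appendix A.1. ∎

Applying DU to $R\land A$ and $R\land B$ gives its relative form:
$$[R\land A]B\land[R\land B]A\to[R\land(A\lor B)](A\land B).\tag{1}$$

**Corollary 4 (Refinement axioms).** *The axiom*
$$\text{K}\langle\&\rangle\qquad[Q\land\neg P]\neg G\to(\langle Q\rangle G\to\langle Q\rangle P)$$
*is derivable. So is $H\to(\langle R\rangle P\to\langle Q\rangle P)$ for each hypothesis $H$ below.*

| Name | $H$ | Side condition |
|---|---|---|
| DR$\langle\cdot\rangle$ | $[R]Q$ | none |
| SAR | $[R\land\neg(P\land Q)]Q$ | none |
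| COR | $(\neg P\lor Q)\land[R\land\neg P]Q$ | $P,Q$ both open or both closed |
| CR | $\neg P\land[R\land\neg P]O$ | $Q$ closed, $O$ open, $O\to Q$ valid |
| cR | $Q\land[R\land\neg P\land Q]O$ | as for CR |

The versions in [TP21] are special cases. There, COR assumes $\neg P$, and CR takes $O$ to be the interior of $Q$. The rule cR has the two conjuncts of $H$ and $\langle R\rangle P$ as premises. Its $Q$ is built from non-strict inequalities by $\land,\lor$, and its $O$ makes them all strict.

*Proof.* In each case, assume $[Q]\neg P$, which negates the conclusion. Then $[Q](Q\land\neg P)$, so DMP gives K$\langle\&\rangle$. For the other axioms it remains to derive $[R]\neg P$. By DX, we may assume that $R$ holds initially.

**DR$\langle\cdot\rangle$.** This is DMP.

**SAR.** Use (1) with $A\equiv Q$ and $B\equiv\neg(P\land Q)$. Their disjunction is a tautology, and their conjunction implies $\neg P$.

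**COR.** By DX, $Q$ holds initially. The formula
$$Q\to[Q\leftrightarrow\neg P]\,Q\tag{2}$$
is valid. Indeed, if $Q\leftrightarrow\neg P$ holds on $[0,\tau]$, then the times satisfying $Q$ and the times satisfying $P$ partition $[0,\tau]$ into two relatively open or two closed sets. The first contains $0$, so the second is empty by connectedness. Hence Inv proves (2).

Now (1) for the pair $Q,\neg P$, and (2), give respectively
$$[R\land(Q\lor\neg P)](Q\land\neg P)\qquad\text{and}\qquad[R\land(Q\leftrightarrow\neg P)](Q\land\neg P).$$
The formulas $Q\lor\neg P$ and $Q\leftrightarrow\neg P$ have conjunction $Q\land\neg P$, and their disjunction is a tautology. So (1) for this pair gives $[R](Q\land\neg P)$.

**cR.** From $[Q]\neg P$ and $H$ we obtain $[R\land Q]O$. Thus COR, with the open goal $\neg Q$ and the open domain $O$, gives $[O]Q\to[R]Q$. Its antecedent holds by dW. Hence $[R]Q$, and DMP gives $[R]\neg P$.

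**CR.** By DX, $O$ holds initially, and so does $Q$. Hence the hypothesis of cR holds. ∎

Principle Inv serves only to make COR a *derived* axiom. The soundness of COR, which is what [TP21, Lemma 4] states, needs only the validity of (2).

**Remark 1 (No added strength).** Take $R\equiv A\lor B$, $Q\equiv A$ and $P\equiv\neg B$ in SAR. The domain in its hypothesis becomes $B$, so this instance reads $[B]A\to([A]B\to[A\lor B]B)$. Together with its mirror image, it gives DU. Every derivation in this article is therefore also available in the calculus of [TP21].

## 4 Finite-Time Blow Up and Global Existence

Global existence of the solution is expressed by the formula
$$\mathrm{Ex}\equiv\forall\tau\,\Diamond\,t>\tau.$$
As in [TP21], it is proved by deleting equations that cannot cause blow up, until only the clock remains.

### 4.1 Ghost Axioms

Let $\alpha$ be an ODE, and let $\beta$ extend it by a vector of equations $y'=g$. The variables $y$ may occur in $g$, but not in $\alpha,P,Q$ or in the terms $p,L,M$.

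**Lemma 5 (Bounded ghosts).** *The following axiom is sound.*
$$\text{BDG}\qquad[\beta\,\&\,Q]\,\lVert y\rVert^2\le p\to\big([\alpha\,\&\,Q]P\leftrightarrow[\beta\,\&\,Q]P\big)$$

*Proof.* See Appendix A.2. ∎

**Corollary 6 (Differentially bounded ghosts).** *The following axiom is derivable.*
$$\text{DDG}\qquad[\beta\,\&\,Q]\,2y\cdot g\le L\lVert y\rVert^2+M\to\big([\alpha\,\&\,Q]P\leftrightarrow[\beta\,\&\,Q]P\big)$$
*So are BDG$\langle\cdot\rangle$ and DDG$\langle\cdot\rangle$, which have the same respective hypotheses and the conclusion $\langle\alpha\,\&\,Q\rangle P\to\langle\beta\,\&\,Q\rangle P$.*

*Proof.* By DG, add $z'=Lz+M+1$ to both $\alpha$ and $\beta$, where $z$ is fresh and initially equals $\lVert y\rVert^2$. By hypothesis, the Lie derivative of $z-\lVert y\rVert^2$ is at least $L(z-\lVert y\rVert^2)+1$. Hence Barr proves that $\lVert y\rVert^2\le z$ persists, and BDG applies with $p=z$. The diamond versions follow by duality. ∎

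### 4.2 Derived Existence Axioms

Split $x$ into blocks $y_1,\dots,y_m$ with equations $y_i'=g_i(y_1,\dots,y_i)$. A single block is always possible. Let $\alpha_i$ consist of the first $i$ blocks and the clock.

**Corollary 7 (Existence).** *The following are derivable.*

- **TEx.** $\forall\tau\,\langle t'=1\rangle\,t>\tau$.
- **DEx.** *From $\Gamma\vdash[\alpha_i]P_i$ for $i=1,\dots,m$, infer $\Gamma\vdash\mathrm{Ex}$. Each $P_i$ is either $\lVert y_i\rVert^2\le p_i$ or $2y_i\cdot g_i\le L_i\lVert y_i\rVert^2+M_i$, where $p_i,L_i,M_i$ do not mention $y_i,\dots,y_m$.*
- **GBEx.** $\forall\tau\,\Diamond\big(t>\tau\lor\bigvee_{i\in N}\neg B_i(y_i)\big)$, *if $B_i(y_i)$ is bounded in $y_i$ for $i\in N$, and $g_i$ is affine in $y_i$ for $i\notin N$.*
- **BEx.** $\forall\tau\,\Diamond(t>\tau\lor\neg B(x))$, *if $B$ is bounded.*
- **GEx.** $\mathrm{Ex}$, *if every $g_i$ is affine in $y_i$, or if $f$ is globally Lipschitz.*

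*Proof.* Axiom Sol reduces TEx to arithmetic. In DEx, the $i$-th premise and BDG or DDG give $[\alpha_i]\,t\le\tau\to[\alpha_{i-1}]\,t\le\tau$, and TEx refutes $[\alpha_0]\,t\le\tau$.

For GBEx, put $C_i\equiv t\le\tau\land\bigwedge_{j\in N,\,j\le i}B_j$. By TEx it suffices to derive $[\alpha_{i-1}]C_{i-1}$ from $[\alpha_i]C_i$. Note that $C_{i-1}$ does not mention $y_i$.

- If $i\in N$, arithmetic supplies $c$ with $\forall y_i\,(B_i\to\lVert y_i\rVert^2\le c)$, so BDG applies.
- If $i\notin N$, write $g_i=Uy_i+v$, and let $\lVert U\rVert^2$ be the sum of the squared entries of $U$. Then DDG applies because $2y_i\cdot(Uy_i+v)\le(2+\lVert U\rVert^2)\lVert y_i\rVert^2+\lVert v\rVert^2$.

Axiom BEx is the case $m=1$, $N=\{1\}$, and the affine form of GEx is the case $N=\emptyset$. A globally Lipschitz polynomial map is affine, since its partial derivatives are bounded polynomials in $x$ and hence independent of $x$. ∎

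### 4.3 Polynomial Bounds and Completeness

The next lemma is used for both existence and liveness.

**Lemma 8 (Polynomial bound).** *For $k\ge0$ and fresh $c_0,\dots,c_{k-1}$, the following is derivable.*
$$\Box\,p^{(k)}\ge e\;\to\;\exists c_0\dots\exists c_{k-1}\;\Box\,p\ge e\frac{t^k}{k!}+\sum_{i<k}c_i\frac{t^i}{i!}$$

*Proof.* The case $k=0$ is trivial. For $k>0$, the induction hypothesis for $\dot p$ supplies $c_1,\dots,c_{k-1}$ with $\Box\,\dot p\ge\dot q$, where $q=e\,t^k/k!+\sum_{0<i<k}c_it^i/i!$. Let $c_0$ name the initial value of $p-q$, and apply dI to $p-q-c_0$. ∎

**Corollary 9 (Completeness for global existence).** *If the solution of $x'=f(x)$ is given by terms in the time, the initial values and the parameters, then $\mathrm{Ex}$ is derivable from BDG.*

*Proof.* Let those terms have degree at most $d$ in time, and put $p=-\lVert x\rVert^2$. Along every solution, $p$ is a polynomial in time of degree at most $2d$. So $p^{(2d+1)}=0$ is valid arithmetic. Lemma 8 with $e=0$ bounds $\lVert x\rVert^2$ by a polynomial in $t$ with constant coefficients, and DEx with one block applies. ∎

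## 5 Liveness Without Domain Constraints

Every rule in this section is a staging set argument in the sense of Sogokon and Jackson [SJ15]. The solution stays in a region $S$ while it avoids the goal, but it cannot stay in $S$ forever. Formally, K$\langle\&\rangle$ with $Q\equiv\mathit{true}$ and $G\equiv\neg S$ gives
$$[\neg P]S\land\Diamond\neg S\to\Diamond P.\tag{3}$$

### 5.1 Escape Axioms

**Lemma 10 (Escape).** *For $k\ge1$, the following are derivable. In the first, $S$ and $p$ may mention the clock.*
$$\begin{array}{lll}
\text{Esc}_g & \mathrm{Ex}\land\varepsilon>0\land\forall x\,(S\to p\le c\land p^{(k)}\ge\varepsilon)\to\Diamond\neg S &\\[2pt]
\text{Esc}_b & \varepsilon>0\land\forall x\,(S\to p^{(k)}\ge\varepsilon)\to\Diamond\neg S & (S\text{ bounded})\\[2pt]
\text{Esc}_c & \forall x\,(S\to p^{(k)}>0)\to\Diamond\neg S & (S\text{ compact})
\end{array}$$

*Proof.* In each case, assume $\Box S$ for a contradiction.

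For Esc$_g$, Lemma 8 gives $\Box\,q(t)\le p\le c$, where $q$ has constant coefficients, degree $k\ge1$ and leading coefficient $\varepsilon/k!>0$. Arithmetic supplies $\tau$ with $\forall t\,(q(t)\le c\to t\le\tau)$. Hence $\Box\,t\le\tau$, which contradicts $\mathrm{Ex}$.

For Esc$_b$, polynomials are bounded on bounded sets. So arithmetic supplies $c$ with $\forall x\,(S\to p\le c\land\lVert x\rVert^2\le c)$. Then DEx with one block proves $\mathrm{Ex}$, and Esc$_g$ applies.

For Esc$_c$, a positive polynomial on a compact set has a positive lower bound. So arithmetic supplies $\varepsilon>0$ with $\forall x\,(S\to p^{(k)}\ge\varepsilon)$, and Esc$_b$ applies. ∎

### 5.2 Differential Variants and Staging Sets

Table 2 states the rules in the form given by [TP21]. They include differential variants [Pla10], equational variants [TT10], staging sets [SJ15] and set Lyapunov functions [RS10]. The side condition *global* means that $\Gamma\vdash\mathrm{Ex}$ is provable.

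In the last two rows, $P$ is a disjunction of conjunctions of atoms $r\ge0$ and $r>0$. Formula $G_P$ replaces each such atom by $r-(b+\varepsilon t)\ge0$, where $b$ is fresh, and
$$F_P\equiv G_P\land\neg P\land(\neg P)^{(*)}\to G_P^{(*)}.$$

**Table 2.** Rules with conclusion $\Gamma,\Delta\vdash\Diamond P$. The last two columns belong to the proof.

| Rule | $\Delta$ | Premises | Side conditions | Region $S$ | Escape |
|---|---|---|---|---|---|
| $\text{dV}^k_\succcurlyeq$ | $\varepsilon>0$ | $\neg P\vdash p^{(k)}\ge\varepsilon$ | $P\equiv p\succcurlyeq0$; $k\ge1$; global | $\neg P$ | Esc$_g$ |
| $\text{dV}^\exists_\succcurlyeq$ | none | $\Gamma\vdash\exists\varepsilon{>}0\,\forall x\,(\neg P\to\dot p\ge\varepsilon)$ | $P\equiv p\succcurlyeq0$; global | $\neg P$ | Esc$_g$ |
| $\text{dV}^\Gamma_\succcurlyeq$ | $p=p_0$, $t=0$, $\Diamond\,p_0+\varepsilon t>0$ | $\neg P\vdash\dot p\ge\varepsilon$ | $P\equiv p\succcurlyeq0$ | $p_0+\varepsilon t\le0$ | in $\Delta$ |
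| $\text{dV}^M_=$ | $\varepsilon>0$, $p\le0$ | $p=0\vdash P$; $\;p<0\vdash\dot p\ge\varepsilon$ | global | $p<0$ | Esc$_g$ |
| SP | $\varepsilon>0$ | $\Gamma\vdash[\neg P]S$; $\;S\vdash p\le0\land\dot p\ge\varepsilon$ | global | $S$ | Esc$_g$ |
| $\text{SP}_b$ | $\varepsilon>0$ | $\Gamma\vdash[\neg P]S$; $\;S\vdash\dot p\ge\varepsilon$ | $S$ bounded | $S$ | Esc$_b$ |
| $\text{SP}_c$ | none | $\Gamma\vdash[\neg P]S$; $\;S\vdash\dot p>0$ | $S$ compact | $S$ | Esc$_c$ |
| SLyap | $p\succcurlyeq0$ | $p\ge0\vdash K$; $\;\neg P,K\vdash\dot p>0$ | $K$ compact; $P$ open | $K\land\neg P$ | Esc$_c$ |
| dV | $\varepsilon>0$ | $\vdash F_P$ | global | $G_P\land\neg P$ | Esc$_g$ |
| $\text{dV}^\exists$ | none | $\Gamma\vdash\exists\varepsilon{>}0\,\forall b\,\forall t\,\forall x\,F_P$ | global | $G_P\land\neg P$ | Esc$_g$ |

**Corollary 11 (Liveness without domains).** *The rules of Table 2 are derivable. This includes $\text{dV}_\succcurlyeq$, which is $\text{dV}^k_\succcurlyeq$ for $k=1$, and $\text{dV}_=$, which is $\text{dV}^M_=$ for $P\equiv p=0$.*

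*Proof.* In the two rules marked $\exists$, first name the witness $\varepsilon$. It remains to check both hypotheses of (3) for the listed region $S$.

The formula $\Diamond\neg S$ is an assumption of $\text{dV}^\Gamma_\succcurlyeq$. In every other row it follows from the listed escape axiom, with $c=0$ in Esc$_g$. In the last two rows, that axiom is applied to the term $b+\varepsilon t$. Its Lie derivative is $\varepsilon$, and it is nonpositive on $S$ because $b+\varepsilon t>0\land G_P$ implies $P$.

The formula $[\neg P]S$ is a premise or follows by dW, except in these cases.

- For $\text{dV}^\Gamma_\succcurlyeq$, dI gives $[\neg P]\,p\ge p_0+\varepsilon t$, and $\neg P$ implies $p\le0$.
- For $\text{dV}^M_=$, $\neg P$ implies $p\ne0$. In the domain $p\neq0$, the derivative hypothesis of Barr for $-p\ge0$ is vacuous, so
$$p\le0\to[p\ne0]\,p<0.\tag{4}$$
- For SLyap, the premises give $\neg P\land p=0\to\dot p>0$. So Barr proves $[\neg P]\,p\succcurlyeq0$, and hence $[\neg P]K$.
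- For dV and $\text{dV}^\exists$, arithmetic supplies $b$ small enough that $G_P$ holds initially. Since $G_P$ is closed, sAI gives $[\neg P]G_P$. ∎

## 6 Liveness With Domain Constraints

A domain constraint needs no further progress argument. After (3) has proved $\Diamond P$, one use of SAR or COR with $R\equiv\mathit{true}$ gives $\langle Q\rangle P$. Table 3 lists the remaining rules. The last is Tan and Platzer's correction of a criterion of Prajna and Rantzer [PR07].

**Table 3.** Rules with conclusion $\Gamma,\Delta\vdash\langle Q\rangle P$.

| Rule | $\Delta$ | Premises | Side conditions |
|---|---|---|---|
| $\text{dV}_\succcurlyeq\&$ | $\varepsilon>0$, $\neg P$ | $\Gamma\vdash[\neg P]Q$; $\;\neg P,Q\vdash\dot p\ge\varepsilon$ | $P\equiv p\succcurlyeq0$; $Q$ closed for $\ge$, open for $>$; global |
| $\text{dV}^M_=\&$ | $\varepsilon>0$, $p\le0$, $Q$ | $Q,p=0\vdash P$; $\;\Gamma\vdash[p<0]Q$; $\;p<0,Q\vdash\dot p\ge\varepsilon$ | $Q$ closed; global |
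| $\text{SLyap}^M\&$ | $p>0$ | $p\ge0\vdash K$; $\;\neg P,K\vdash\dot p>0$; $\;p>0\vdash Q$ | $K$ compact; $P$ open |
| $\text{SP}\&$ | $\varepsilon>0$ | $\Gamma\vdash[\neg(P\land Q)]S$; $\;S\vdash Q\land p\le0\land\dot p\ge\varepsilon$ | global |
| $\text{SP}^k_c\&$ | none | $\Gamma\vdash[\neg(P\land Q)]S$; $\;S\vdash Q\land p^{(k)}>0$ | $S$ compact; $k\ge1$ |
| $\text{E}_c\&$ | none | $\Gamma\vdash[\neg(P\land Q)]Q$; $\;Q,\neg P\vdash\dot p>0$ | $Q\land\neg P$ compact |

**Corollary 12 (Liveness with domains).** *The rules of Table 3 are derivable. This includes $\text{dV}_=\&$, which is $\text{dV}^M_=\&$ for $P\equiv p=0$, and $\text{SLyap}\&$, which is $\text{SLyap}^M\&$ for $Q\equiv p>0$.*

*Proof.* The rules are taken in order.

- For $\text{dV}_\succcurlyeq\&$, use (3) and Esc$_g$ with $S\equiv Q\land\neg P$ and $c=0$. Then apply COR.
- For $\text{dV}^M_=\&$, the first premise reduces the goal to the closed formula $p=0$. By (4) and the second premise, $[p\ne0]S$ holds for $S\equiv Q\land p<0$. Use (3) and Esc$_g$ with $c=0$, then COR.
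- For $\text{SLyap}^M\&$, rule SLyap gives $\Diamond P$, and its proof gives $[\neg P]\,p>0$. So COR yields $\langle p>0\rangle P$, and DR$\langle\cdot\rangle$ enlarges the domain to $Q$.
- For $\text{SP}\&$ and $\text{SP}^k_c\&$, the premises give both $[\neg P]S$ and the hypothesis of SAR. Use (3) with Esc$_g$ or Esc$_c$ respectively, then SAR.
- Rule $\text{E}_c\&$ follows from $\text{SP}^1_c\&$ with $S\equiv Q\land\neg P$, because $Q$ implies $S$ in the domain $\neg(P\land Q)$. ∎

*Proof of Theorem 1.* Lemmas 3 and 5 give soundness. Corollaries 4 and 6 derive the refinement axioms, and Corollaries 7 and 9 derive the existence results. The 21 liveness rules are the twelve of Corollary 11, the eight of Corollary 12, and cR. Remark 1 transfers the derivations to the calculus of [TP21]. ∎

## 7 Related Work

**Existence and Liveness Proof Rules.** The results reproved here are due to Tan and Platzer [TP19, TP21], who build on [Pla10, PR07, RS10, SJ15, TT10]. Several of their ideas are retained:

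- the continuation argument for BDG and the blockwise removal of ghosts;
- a linear comparison ghost for DDG, modified here so that Barr replaces their Darboux rule;
- the polynomial lower bound from their rule for higher derivatives;
- the use of K$\langle\&\rangle$ for staging sets, with the domain refined last.

The contributions of this article are axiom DU, the derivation of all topological axioms from it, and the reduction of the rule library to Lemmas 8 and 10. Tan and Platzer remark that their topological axioms also follow from the real induction axiom of [PT20], but the proofs they give are semantic. Later completeness results for bounded time horizons [PQ25, PQ26] take their calculus as a starting point.

**Local Progress and Exit Sets.** The soundness of DU rests on the fact that an analytic curve immediately enters either a given semialgebraic set or its complement. The same fact underlies the original proof of SAR and the complete invariance criteria of [LZZ11, PT20, GS22, PP26]. Those criteria decide whether a set is invariant from all of its states. Axiom DU instead relates safety properties of one solution, and these need not be invariants.

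**Circular Reasoning.** Properties that justify each other over time are familiar from assume-guarantee reasoning, both discrete [MC81] and continuous [SGF21]. The closed/open pattern in COR is a form of the continuity or bootstrap method of analysis [Tao06, §1.3].

## 8 Conclusion

The existence and liveness calculus of Tan and Platzer needs only two semantic facts beyond the base calculus. Bounded variables do not cause blow up, and two formulas that guard each other can only fail together. One polynomial bound then supplies the progress argument for the rule library. Since DU has no topological side condition, it may also be a convenient primitive for small theorem prover kernels.

## Appendix A: Soundness Proofs

### A.1 Domain Union

*Proof of Lemma 3.* Fix a state satisfying $[A]B\land[B]A$. Along its solution, these two formulas say:

> $(\dagger)$ If one of $A,B$ holds throughout $[0,s]$, then both do.

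Suppose that $A\lor B$ holds throughout $[0,\tau]$. Let $\sigma$ be the supremum of those $s\in[0,\tau]$ for which both formulas hold throughout $[0,s]$. By $(\dagger)$, $s=0$ qualifies. Both formulas hold on $[0,\sigma)$ and one holds at $\sigma$, so by $(\dagger)$ both hold on $[0,\sigma]$.

Suppose that $\sigma<\tau$. The solution is analytic, so each polynomial in a quantifier-free form of $A$ has constant sign along it on some common interval $(\sigma,\sigma+\delta]\subseteq[0,\tau]$. Thus $A$ has constant truth value there, and so one of $A,B$ holds throughout that interval. By $(\dagger)$, both hold on $[0,\sigma+\delta]$, which contradicts the choice of $\sigma$. Hence $\sigma=\tau$, and $A\land B$ holds at time $\tau$. ∎

**Remark 2 (Arbitrary sets).** The soundness proofs in [TP21] also cover sets that are not semialgebraic: always for COR and CR, and for SAR when $P$ is closed or $Q$ is open or semialgebraic. The present proof does too. Semialgebraicity was used only to show that one of $A,B$ persists just after $\sigma$. In each use of (1) in Corollary 4, $R$ holds on $[0,\tau]$ and $Q\land\neg P$ holds at $\sigma$. If $Q$ or $\neg P$ is open, as is always the case in COR, then that formula persists, and it implies one of $A,B$. For SAR with semialgebraic $Q$, apply the sign argument to $Q$ alone. Finally, (2) is valid for arbitrary sets that are both open or both closed, and CR follows from COR as before.

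### A.2 Bounded Ghosts

*Proof of Lemma 5.* Fix a state satisfying the hypothesis of BDG. Let the maximal solutions of $\alpha$ and $\beta$ be defined on $[0,T)$ and $[0,T')$ respectively. By uniqueness, $T'\le T$, and on $[0,T')$ the solutions agree in all variables except $y$. Since $P,Q$ do not mention $y$, it suffices to show that $\tau<T'$ whenever $\tau<T$ and $Q$ holds throughout $[0,\tau]$.

Suppose instead that $T'\le\tau$. The variables of $\alpha$ and the term $p$ are bounded on the compact interval $[0,\tau]$. By hypothesis, $y$ is therefore bounded on $[0,T')$. So the solution of $\beta$ is bounded, and its derivative is bounded because $\beta$ is polynomial. The solution thus has a limit at $T'$. Local existence from that limit extends it beyond $T'$, which contradicts maximality. ∎

## References

[BCR98] J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.

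[GS22] K. Ghorbal, A. Sogokon. Characterizing positively invariant sets: Inductive and topological methods. *J. Symb. Comput.* 113, 2022. arXiv:2009.09797.

[LZZ11] J. Liu, N. Zhan, H. Zhao. Computing semi-algebraic invariants for polynomial dynamical systems. *EMSOFT*, 2011. arXiv:1102.0705.

[MC81] J. Misra, K. M. Chandy. Proofs of networks of processes. *IEEE Trans. Softw. Eng.* 7(4), 1981.

[Pla10] A. Platzer. Differential-algebraic dynamic logic for differential-algebraic programs. *J. Log. Comput.* 20(1), 2010.

[Pla17] A. Platzer. A complete uniform substitution calculus for differential dynamic logic. *J. Autom. Reason.* 59(2), 2017.

[PP26] P. Panja, A. Platzer. Complete semialgebraic invariance axiomatization: Topological properties. arXiv:2612.13161, 2026.

[PQ25] A. Platzer, L. Qian. Axiomatization of compact initial value problems: Open properties. *J. ACM*, 2025. arXiv:2410.13836.

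[PQ26] A. Platzer, L. Qian. Differential equation inductive robustness axiomatization. arXiv:2606.18685, 2026.

[PR07] S. Prajna, A. Rantzer. Convex programs for temporal verification of nonlinear dynamical systems. *SIAM J. Control Optim.* 46(3), 2007.

[PT20] A. Platzer, Y. K. Tan. Differential equation invariance axiomatization. *J. ACM* 67(1), 2020. arXiv:1905.13429.

[RS10] S. Ratschan, Z. She. Providing a basin of attraction to a target region of polynomial systems by computation of Lyapunov-like functions. *SIAM J. Control Optim.* 48(7), 2010.

[SGF21] A. Saoud, A. Girard, L. Fribourg. Assume-guarantee contracts for continuous-time systems. *Automatica* 134, 2021.

[SJ15] A. Sogokon, P. B. Jackson. Direct formal verification of liveness properties in continuous and hybrid dynamical systems. *FM*, 2015.

[Tao06] T. Tao. *Nonlinear Dispersive Equations: Local and Global Analysis*. CBMS 106, AMS, 2006.

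[TP19] Y. K. Tan, A. Platzer. An axiomatic approach to liveness for differential equations. *FM*, 2019. arXiv:1904.07984.

[TP21] Y. K. Tan, A. Platzer. An axiomatic approach to existence and liveness for differential equations. *Formal Aspects Comput.* 33, 2021. arXiv:2004.14561.

[TT10] A. Taly, A. Tiwari. Switching logic synthesis for reachability. *EMSOFT*, 2010.

[Wal98] W. Walter. *Ordinary Differential Equations*. Springer, 1998.
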